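\documentclass[english,12pt,oneside]{amsproc}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsthm}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}

\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\Ro}{\mathbb{R}}
\newcommand{\Rg}{\mathbb{R}_{\geqslant 0}}
\newcommand{\Co}{\mathbb{C}}

\newcounter{stmcounter}[section]
\renewcommand{\thestmcounter}{\thesection.\arabic{stmcounter}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[stmcounter]{Theorem}
\newtheorem{prop}[stmcounter]{Proposition}
\newtheorem{lem}[stmcounter]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[stmcounter]{Definition}

\theoremstyle{remark}
\newtheorem{ex}[stmcounter]{Example}
\newtheorem{rem}[stmcounter]{Remark}

\begin{document}

\title{Orbit spaces of complexity one torus actions: a short proof}
\author{Claude}
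\date{Autonomous unpublished manuscript}


\begin{abstract}
Ayzenberg proved that the orbit space of an appropriate action of a
compact $(n-1)$-torus on a $2n$-manifold is a topological manifold,
provided the weights are in general position. We give a short proof
of this theorem, with disconnected stabilizers allowed. A chart at a
fixed point is given by one formula, which is inverted by
subtraction. All other points are handled by translations in a
slice. The same argument shows that the orbits of non-maximal
dimension form a sponge.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

The orbit space of a smooth action of a compact torus is locally the
quotient of a linear representation \cite{Br}, and such a quotient is
usually singular. It is natural to ask when the singularities are
topologically invisible. Buchstaber--Terzi\'{c} \cite{BT,BT2} found
that the orbit spaces of the Grassmann manifold $G_{4,2}$ and of the
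flag manifold $F_3$ are spheres. In both examples an $(n-1)$-torus
acts on a $2n$-manifold, that is, the action has \emph{complexity
one}. Ayzenberg \cite[Thm.~2.10]{Ayz} showed that the orbit space of
any appropriate complexity one action in general position is a
topological manifold. This is Theorem~\ref{thmManifold} below.

The proof in \cite{Ayz} has a linear part and a global part. In the
linear part, the torus is described by the relation among its
weights, and $\Co^n/T$ is mapped to the orthant $\Rg^n$. The quotient
is then identified with $\Rg^n\times S^1$ with the boundary circles
collapsed, and the orthant is straightened to a half-space. The global
part is an induction on the dimension of stabilizers. It relies on the
fact, not proved there, that slice representations at different
points of a connected orbit type stratum are isomorphic. The later
extensions by Cherepanov \cite{Cher}, Ayzenberg--Gorchakov
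\cite[\S4]{AG} and Gorchakov \cite{Gor} follow the same scheme in
their global parts.

The linear statement has other sources. It is contained in the work
of Styrt \cite[Thm.~3.6]{Styrt}, as noted in \cite{AG}.
Karshon--Tolman \cite[\S6]{KT} obtained it from the map formed by the
moment map and an invariant monomial $z_1^{c_1}\cdots z_n^{c_n}$,
$c_i>0$. To find the fibers of their map one has to study an equation
of the form $\prod_i(a_i+c_is)^{c_i}=|w|^2$ in the unknown $s$. For
Hamiltonian actions in general position they also proved that the
whole orbit space is a sphere \cite{KT2}.

In this paper we keep Ayzenberg's division into two parts and remove
most of the work from each.
\begin{enumerate}
\item The linear part becomes the single formula \eqref{eqChart}. It
is a variant of the Karshon--Tolman map, and we check it as they do,
by showing that it is proper and that its fibers are the orbits. It
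can also be viewed as a closed form of the identifications in
\cite{Ayz}. The simplification comes from using $\min_i|z_i|$ in
place of the modulus of the monomial: the equation for the fibers
turns into $\min_i a_i+s=|w|$. The relation among the weights, their
signs, the circle bundle and the collapsed model are not needed.
\item In the global part we never compare two representations. We
look at the closed set of points where the orbit space fails to be a
manifold. Inside one slice, this set is preserved by the translations
along fixed vectors (the product structure of a slice is classical).
So a point of this set with a stabilizer of maximal dimension would
violate the adjoining condition. This takes the place of moving a
point along its stratum, as sketched in \cite[\S4]{AG}.
\end{enumerate}
Apart from elementary facts about tori and point-set topology, only
the slice theorem is quoted. The whole proof is in
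Section~\ref{secProof}. Section~\ref{secSponge}, which is not needed
for the theorem, shows that the same argument describes the orbits of
small dimension.

\section{Orbit spaces of appropriate actions}\label{secProof}

Let a compact torus $T$ act smoothly on a closed manifold $X$. We
write $T_x$ for the stabilizer of a point $x$, and $[x]$ for its image
in $Q=X/T$. As in \cite{Ayz}, for a closed subgroup $H\subseteq T$ we
put
\[
X^H=\{x\in X\mid T_x=H\}.
\]
The next two definitions are those of \cite{Ayz}.

\begin{defin}
The action is \emph{appropriate} if it is effective, has finitely many
fixed points, and satisfies the \emph{adjoining condition}: for
$H\neq T$, each connected component of $X^H$ has in its closure a
point $x'$ with $\dim T_{x'}>\dim H$.
\end{defin}

\begin{defin}
Let $\dim T=n-1$, and let $T$ act on $\Co^n$ by
\[
tz=(\alpha_1(t)z_1,\ldots,\alpha_n(t)z_n),\qquad
\alpha_i\in\Hom(T,S^1)\cong\Zo^{n-1}.
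\]
This representation is \emph{in general position} if the weights
$\alpha_i$ become linearly independent after any one of them is
deleted. An action on a $2n$-manifold is \emph{in general position} if
all tangent representations at its fixed points are of this kind.
\end{defin}

We recall the \emph{slice theorem} \cite[Ch.~VI, \S2]{Br}. Let
$y\in X^H$, and let $V$ be the representation of $H$ on the normal
space to the orbit at $y$. Then the orbit has an invariant open
neighborhood equivariantly diffeomorphic to $T\times_HV$, with $y$
corresponding to $[1,0]$. Since $T$ is abelian, the stabilizer of
$[t,v]$ is $H_v$. Passing to orbits, we get the form which we use:
\begin{itemize}
\item[(S)] $V/H$ is an open neighborhood of $[y]=[0]$ in $Q$, and the
$T$-orbit represented by $v\in V$ has stabilizer $H_v$.
\end{itemize}
If $y$ is a fixed point, then $V$ is the tangent representation.

\begin{thm}[Ayzenberg]\label{thmManifold}
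If an action of $T=T^{n-1}$ on $X=X^{2n}$ is appropriate and in
general position, then $Q=X/T$ is a closed topological manifold of
dimension $n+1$.
\end{thm}

\begin{proof}
We begin with the chart at a fixed point.

\begin{lem}\label{lemChart}
If $T$ acts linearly on $\Co^n$ in general position, then $\Co^n/T$ is
homeomorphic to $\Ro^{n-1}\times\Co$.
\end{lem}

\begin{proof}
Let $T'$ be the image of
$(\alpha_1,\ldots,\alpha_n)\colon T\to G=(S^1)^n$. Linearly
independent characters define a surjection of tori, so
\begin{equation}\label{eqOnto}
T'\text{ projects onto the product of any $n-1$ factors of }G.
\end{equation}
Hence $\dim T'=n-1$ and $G/T'$ is a circle. Let
$\chi\colon G\to G/T'\cong S^1$ be the projection. Write $z\in\Co^n$ as
$z=ru=(r_1u_1,\ldots,r_nu_n)$ with $r\in\Rg^n$, $u\in G$, and put
\begin{equation}\label{eqChart}
f(z)=\bigl(r_1-r_n,\ \ldots,\ r_{n-1}-r_n,\
(\min\nolimits_i r_i)\,\chi(u)\bigr)\in\Ro^{n-1}\times\Co.
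\end{equation}
Where $\min_ir_i>0$, the element $u$ is a continuous function of $z$.
The last entry of $f$ has modulus $\min_ir_i$, so $f$ is well defined
and continuous at the remaining points too.

Let us solve $f(z)=(a_1,\ldots,a_{n-1},w)$, setting $a_n=0$. The
conditions $r_i-r_n=a_i$ and $\min_ir_i=|w|$ have exactly one solution,
and it is nonnegative:
\begin{equation}\label{eqInverse}
r_i=a_i-\min\nolimits_ja_j+|w|,\qquad i=1,\ldots,n.
\end{equation}
If $w\neq0$, it remains to require $\chi(u)=w/|w|$, so $u$ runs over
one coset of $T'$. If $w=0$, then $u$ is arbitrary; but some $r_i$
vanishes, so by \eqref{eqOnto} all the points $ru$ form one orbit.
Thus every fiber of $f$ is exactly one $T$-orbit. By
\eqref{eqInverse}, preimages of bounded sets are bounded, so $f$ is
proper and therefore closed. Hence it induces a homeomorphism
$\Co^n/T\to\Ro^{n-1}\times\Co$.
\end{proof}

Call $x\in X$ \emph{good} if $[x]$ has an open neighborhood in $Q$
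homeomorphic to an open subset of $\Ro^{n+1}$, and \emph{bad}
otherwise. The bad points form a closed set. By (S) and
Lemma~\ref{lemChart}, no fixed point is bad.

Being bad is a locally constant property on each $X^H$. Indeed, take
the neighborhood $V/H$ of a point $[y]$, $y\in X^H$, given by (S). Its
orbits with stabilizer $H$ are represented by the $H$-fixed vectors
$b\in V$. The translation $v\mapsto v+b$ commutes with $H$, so it
induces a homeomorphism of $V/H$ onto itself which takes $[0]$ to
$[b]$. Thus the points over $[b]$ are bad if and only if $y$ is.

Suppose that bad points exist, and choose one whose stabilizer $H$ has
the largest dimension. Then $H\neq T$. The component of $X^H$ through
this point consists of bad points, and so does its closure. The
adjoining condition now gives a bad point with a stabilizer of larger
dimension, a contradiction.

So $Q$ is locally Euclidean. As the quotient of $X$ by a compact group,
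it is compact, Hausdorff and second countable.
\end{proof}

\begin{ex}
Let the circle act on $\Co^2$ by $t(z_1,z_2)=(t^pz_1,t^qz_2)$, where
$p$ and $q$ are coprime nonzero integers. One can take
$\chi(u)=u_1^qu_2^{-p}$, and the homeomorphism
$\Co^2/S^1\cong\Ro\times\Co$ is
\[
[r_1u_1,r_2u_2]\mapsto
\bigl(r_1-r_2,\ \min(r_1,r_2)\,u_1^qu_2^{-p}\bigr).
\]
The finite stabilizers on the coordinate axes need no separate
treatment.
\end{ex}

\begin{rem}
Smoothness entered the proof only through (S), and compactness only
through the compactness of $Q$. So $Q$ is a manifold for any locally
linear action on a topological manifold without boundary, compact or
not, which satisfies the adjoining condition and has a linear chart in
general position at each fixed point.
\end{rem}

\section{The sponge}\label{secSponge}

Let $v_1,\ldots,v_{n-1}$ be the standard basis of $\Ro^{n-1}$, and let
$v_n=-(v_1+\cdots+v_{n-1})$. For $0\leqslant k\leqslant n-2$ put
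\[
C_k=\bigcup_{|I|=k}\Cone(v_i\mid i\in I)\subset\Ro^{n-1},
\]
where $I$ runs over subsets of $\{1,\ldots,n\}$, and let
$Z_k\subset Q$ be the set of orbits of dimension at most $k$. A
\emph{sponge} is a subset of an $(n+1)$-manifold which is locally
modeled on $C_{n-2}\times\{0\}\subset\Ro^{n-1}\times\Co$. Ayzenberg
introduced this notion and showed that $Z_{n-2}$ is a sponge
\cite[Prop.~2.16]{Ayz}. With the chart \eqref{eqChart} this can be read
off directly.

\begin{prop}
Under the assumptions of Theorem~\ref{thmManifold}, the manifold $Q$ is
covered by charts $\varphi\colon U\to\Ro^{n-1}\times\Co$ such that
\[
\varphi(U\cap Z_k)=\varphi(U)\cap(C_k\times\{0\})
\quad\text{for all }k\leqslant n-2.
\]
In particular, $Z_{n-2}$ is a sponge.
\end{prop}

\begin{proof}
In a representation in general position, the dimension of the orbit
of $z$ is the rank of $\{\alpha_i\mid z_i\neq0\}$. For
$k\leqslant n-2$, it is at most $k$ exactly when $z$ has at most $k$
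nonzero coordinates. For such $z$, formula \eqref{eqChart} reads
$f(z)=(\sum_ir_iv_i,0)$, and these values fill $C_k\times\{0\}$. So a
chart of the required kind exists at every fixed point.

Now call $x$ good if $[x]$ lies in a chart of this kind. The bad points
again form a closed set without fixed points. A translation of $V$ by
an $H$-fixed vector preserves stabilizers, so the induced homeomorphism
of $V/H$ preserves every $Z_k$. Hence the argument that follows
Lemma~\ref{lemChart} applies unchanged, and there are no bad points.
\end{proof}

\end{document}
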